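# The first-order convergence law for preferential attachment graphs holds exactly when the degree exponent exceeds three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the preferential attachment graph in which each new vertex sends $m\ge2$ edges to vertices chosen proportionally to degree plus $\delta$. We prove that the probability of every first-order sentence converges if and only if $\delta>0$. In particular, the convergence law fails for the Barabási–Albert graph: there is a sentence whose probability has lower limit $0$ and upper limit $1$. The result holds for the independent, sequential, Bollobás–Riordan and simple-graph versions of the model.

## 1. Introduction

### The model

Fix an integer $m\ge2$ and a real $\delta>-m$. Write $d_t(v)$ for the degree of $v$ in $G_t$, and put $X_t(v)=d_t(v)+\delta$. Start from a fixed multigraph $G_{t_0}$ on $[t_0]$, the *seed*, with all $X_{t_0}(v)>0$.

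Given $G_t$, vertex $t+1$ fills its $m$ *slots* in turn with targets $Y_1,\dots,Y_m$ and is joined to each of them. The conditional probability that $Y_i=v$ is proportional to one of the following.

- **Independent (classical) rule:** $X_t(v)$.
- **Sequential rule:** $X_t(v)+\#\{j<i:Y_j=v\}$.
- **Looped rule:** as in the sequential rule, but $v=t+1$ is also allowed, with weight equal to its current degree plus $1+i\delta/m$. For $\delta=0$ this is the Bollobás–Riordan model [3].
- **Distinct rule:** $X_t(v)\mathbf 1\{v\notin\{Y_1,\dots,Y_{i-1}\}\}$. Here $t_0\ge m$.

We allow these probabilities to be perturbed by factors $1+O(1/t)$. This covers the parametrisation by $\alpha\in[0,1)$ in [2, 12], with $\delta=2m\alpha/(1-\alpha)$. The degree exponent is $3+\delta/m$, and $\delta=0$ is the Barabási–Albert model [1].

First-order sentences use equality and adjacency in the underlying simple undirected graph. The *convergence law* holds if $\mathbb P(G_n\models\varphi)$ converges for every sentence $\varphi$.

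### Previous results

Kleinberg and Kleinberg [5] showed that the zero-one law fails for the Bollobás–Riordan graph with $m\ge3$. Malyshkin and Zhukovskii proved a zero-one law for the tree case $m=1$ [9], and a convergence law for uniform attachment with bounded degrees [10]. In [10] they record the convergence law for the classical preferential attachment graph as open. Malyshkin [8] proved convergence for the independent rule with $\delta>0$, for sentences with at most $m-2$ variables.

The strongest previous statement is due to Özdemir [12]. It asserts the full convergence law for the sequential rule for all $\delta\ge0$, and for uniform attachment. That paper predicts the same for the classical rule. It also expects no analogue of the non-convergence that Shelah and Spencer [13] found in Erdős–Rényi graphs.

### The result

Let $\operatorname{tow}(0)=1$, $\operatorname{tow}(i+1)=2^{\operatorname{tow}(i)}$, and $\log^*x=\max\{i:\operatorname{tow}(i)\le x\}$.

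**Theorem.** *Fix $m\ge2$, $\delta>-m$, a seed, and any of the four rules.*

**(A)** *If $\delta\le0$, there is a first-order sentence $\varphi$ such that*
$$
\mathbb P(G_n\models\varphi)\to
\begin{cases}
1&\text{as } n\to\infty \text{ with } \log^*n \bmod 40\in\{10,\dots,19\},\\
0&\text{as } n\to\infty \text{ with } \log^*n \bmod 40\in\{30,\dots,39\}.
\end{cases}
$$
*Moreover, no algorithm separates the sentences whose probability tends to $1$ from those whose probability tends to $0$.*

**(B)** *If $\delta>0$, then $\mathbb P(G_n\models\varphi)$ converges for every first-order sentence $\varphi$.*

Part (A) answers the question recorded in [10] negatively. It also shows that Theorem 1.1 of [12] is false at $\alpha=0$ for $m\ge2$. The argument in §4.3 of [12] uses the convergence of $\sum(\log n)^{5r}n^{-2\chi}$, but $\chi=1/2$ at that endpoint.

Part (B) proves the predicted extension to the classical rule for every $\delta>0$, and also covers the looped and distinct rules. No result of [12] is used. Uniform attachment is not treated here.

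For (A), we show that single vertices of $G_n$ name arbitrary small sets of old vertices. Old vertices span subdivided cliques, a phenomenon studied in [4], so we can also name binary relations. As in [13], we then ask for $\log^*$ of the size of a maximal definable model of arithmetic. The main difficulty is that the graph is very inhomogeneous, so a small accidental model might appear maximal. Section 3.3 rules this out.

For (B), we follow Lynch's approach [7] of classifying the neighbourhoods of short cycles. Our notion of saturation is a version of the "infinite face" of [12]. The standard facts from logic that we use can be found in [6].

## 2. Basic estimates

Edges are oriented from a vertex (the *child*) to its targets (its *parents*). Put $G_\infty=\bigcup_tG_t$, and let $\mathcal F_t$ be the history up to time $t$. "Whp" means with probability tending to $1$. The letters $c,C$ denote positive constants that may change from line to line. Set
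$$
\gamma=\frac m{2m+\delta}\in(0,1),\qquad p_t(v)=\frac{\gamma X_t(v)}{mt},\qquad x^{(j)}=\frac{\Gamma(x+j)}{\Gamma(x)} .
$$
Thus $\delta\le0$ if and only if $\gamma\ge1/2$. Note that $(x+1)^{(j)}=(1+j/x)x^{(j)}$. All $X_t(v)$ are at least some constant $x_0>0$.

Put $\eta=(1-\gamma)/2$. The first three rules have the following properties, conditionally on everything before the choice of $Y_i$.

- **(A1)** A vertex $v\in[t]\setminus\{Y_1,\dots,Y_{i-1}\}$ is chosen with probability $(1+O(t^{-\eta}))p_t(v)$.
- **(A2)** An earlier target $v\in[t]$ is chosen with probability at most $(1+O(t^{-\eta}))p_t(v)+O(1/t)$. A loop has probability $O(1/t)$.

**Reduction of the distinct rule.** In the unperturbed rule, condition on $Y_1,\dots,Y_{i-1}$, and let $w$ be the normalised remaining weights. Then $(Y_i,Y_{i+1})=(u,v)$ has probability $w_uw_v/(1-w_u)$. This is at least the probability of $(v,u)$ when $w_u\ge w_v$. So the mean of any increasing function of $X_t(Y_i)$ is non-increasing in $i$.

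Apply this to $jx^{(j)}/x$, for an integer $j>1/\gamma$. The sum $S_t=\sum_vX_t(v)^{(j)}$ then satisfies
$$\mathbb ES_{t+1}\le(1+j\gamma/t+O(t^{-2}))\,\mathbb ES_t+O(1),$$
also under the permitted perturbations. Hence $\mathbb ES_t=O(t^{j\gamma})$. Taking $j$ large, the Borel–Cantelli lemma gives $\sup_{t,v}t^\eta p_t(v)<\infty$ almost surely.

Now switch permanently to the independent rule when $\max_vp_t(v)$ first exceeds $M't^{-\eta}$. The modified process satisfies (A1) and (A2), and the probability of ever switching tends to $0$ as $M'\to\infty$. Our sentences will not depend on $M'$. We may therefore assume (A1) and (A2) throughout.

### Degrees

Let $W_t(v)=X_t(v)t^{-\gamma}$ for $t\ge v$, and $W_t(v)=v^{-\gamma}$ for $t<v$. Times are always at least $t_0$. Put $\beta=4\gamma/5$, $\rho=x_0/2$ and $B=\gamma+2/\rho$. Define
$$
E_M^+=\{W_t(v)\le Mv^{-\beta}\text{ for all }v\le t\},\qquad
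E_M=E_M^+\cap\{W_t(v)\ge M^{-1}v^{-B}\text{ for all }v\le t\}.
$$
The next proof uses Gamma-function martingales, as in Móri [11].

**Lemma 1.**

(a) *For integers $j\ge1$ and $s\le t$, we have $\mathbb E[W_t(v)^j\mid\mathcal F_s]\le C_jW_s(v)^j$. Also $\mathbb P(\sup_tW_t(v)>xv^{-\gamma})\le C_jx^{-j}$.*

(b) *For $s\ge v$, we have $\mathbb P(E_M^+,\ \inf_{t\ge s}W_t(v)<xW_s(v)\mid\mathcal F_s)\le C_Mx^\rho$.*

(c) *For $s\ge v$ with $s$ large in terms of $M$,*
$$\mathbb P\big(E_M^+,\ W_t(v)/W_s(v)\notin[\tfrac12,2]\text{ for some }t\ge s\mid\mathcal F_s\big)\le C_M/X_s(v).$$

(d) *$\mathbb P(E_M)\to1$ as $M\to\infty$.*

*Proof.* Write $X_t=X_t(v)$ and $J=X_{t+1}-X_t\in\{0,\dots,m\}$. By (A1) and (A2),
$$
\mathbb E[J\mid\mathcal F_t]\le(1+Ct^{-\eta})\gamma X_t/t,\qquad \mathbb E[J(J-1)\mid\mathcal F_t]\le CX_t^2/t^2 .
$$

(a) We have
$$X_{t+1}^{(j)}/X_t^{(j)}\le(1+j/X_t)^J\le1+jJ/X_t+C_jJ(J-1)/X_t^2.$$
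The conditional mean is at most $1+j\gamma/t+C_jt^{-1-\eta}$. Dividing $X_t^{(j)}$ by the product of these factors gives a nonnegative supermartingale comparable to $W_t(v)^j$. Since $W_t(v)\asymp v^{-\gamma}$ when $v$ first appears, both claims follow.

For (b) and (c), stop the process when an inequality defining $E_M^+$ first fails. Before that time $p_t(v)\le Mt^{\gamma-1}$, so (A1) gives
$$\mathbb P(J\ge1\mid\mathcal F_t)\ge(1-C_Mt^{-\eta})\gamma X_t/t .$$

(b) We have $X_{t+1}^{(-\rho)}\le X_t^{(-\rho)}(1-\rho\mathbf 1_{J\ge1}/X_t)$. As in (a), this gives a nonnegative supermartingale comparable to $W_t(v)^{-\rho}$. Apply the maximal inequality.

(c) Let
$$\Pi_t=\prod_{i=s}^{t-1}\frac{\mathbb E[X_{i+1}\mid\mathcal F_i]}{X_i}=(1+O_M(s^{-\eta}))(t/s)^\gamma.$$
The stopped martingale $X_t/\Pi_t$ has mean $X_s$ given $\mathcal F_s$. Its increment at time $t$ has second moment at most $C_MX_s(s/t)^\gamma/t$. These bounds sum to $O_M(X_s)$, and Doob's inequality applies.

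(d) Sum (a) over $v$, with $j$ large, to get $\mathbb P(E_{M_1}^+)\to1$ as $M_1\to\infty$. On $E_{M_1}^+$, part (b) shows that the lower bound in $E_M$ fails with probability at most $C_{M_1}M^{-\rho}\sum_vv^{-2}$. ∎

To prove that something holds whp, it therefore suffices to work on $E_M$ for each fixed $M$. Constants may then depend on $M$.

### Edges

For $u\le t$ put $\kappa(u,t)=\kappa(t,u)=u^{-\gamma}t^{\gamma-1}$. Bounds of the following kind go back to [3].

**Lemma 2.** *The probability that $e$ specified distinct slots, of vertices $t_1,\dots,t_e$, have targets $u_1,\dots,u_e$ is at most $C_e\prod_j\kappa(u_j,t_j)$.*

*Proof.* We show that if all $t_j>s$, then the probability given $\mathcal F_s$ is at most $C_e\prod_jt_j^{\gamma-1}W_s(u_j)$. Taking $s=t_0$ proves the lemma.

Use induction on the number of distinct $t_j$, and let $t=\min_j t_j$. Apply the induction hypothesis at time $t$ to the slots with $t_j>t$, and use the deterministic bound $W_t\le CW_{t-1}$. Each slot of $t$ chooses $u$ with conditional probability at most $Ct^{\gamma-1}W_{t-1}(u)$. This gives the claim for $s=t-1$. Hölder's inequality and Lemma 1(a) give it for smaller $s$. ∎

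We use three further facts.

- **(P1)** Given $\mathcal F_t$, vertex $t+1$ is a child of all of the distinct vertices $v_1,\dots,v_j\in[t]$ with probability at most $C\prod_i p_t(v_i)$.
- **(P2)** For large $t$, it is a child of both of two distinct vertices $u,v\in[t]$ with probability at least $c\,p_t(u)p_t(v)$. If $u,v\in U$ and $\sum_{w\in U\cap[t]}p_t(w)=o(1)$, this remains true when we also require that it has no other parent in $U$.
- **(P3)** If adapted events $A_t$ have conditional probabilities $q_t$ given the past, then $\mathbb P(\sum\mathbf 1_{A_t}\le b,\ \sum q_t\ge\lambda)\le e^{b-\lambda/2}$.

The first two follow directly from (A1) and (A2). The third holds because $\exp\sum(q_t/2-\mathbf 1_{A_t})$ is a supermartingale.

## 3. Non-convergence for $\delta\le0$

Here $\gamma\ge1/2$, so $\beta\ge2/5$. Put
$$\Lambda(t)=\sum_{s\le t}s^{2\gamma-2},\qquad\Lambda=\Lambda(n),\qquad\ell=\log\Lambda .$$
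Then $\Lambda\sim\log n$ if $\delta=0$, and $\Lambda\asymp n^{2\gamma-1}$ if $\delta<0$. Let $L_i$ be the $i$-fold iterated logarithm of $n$. Set $K=\lfloor L_5\rfloor$ and $k=2m+10$.

For a vertex $a$ of $G_n$, define
$$D(a)=\{v\ne a:\ a\text{ and }v\text{ have at least }k\text{ common neighbours}\}.$$
Call $a$ *light* if it has at most $k$ common neighbours with every other vertex. Both notions are first-order.

Unless $a$ and $v$ both lie in the seed, all but at most $2m$ of their common neighbours are common children. For such $a\neq v$, Lemma 2 gives
$$
\mathbb P(a,v\text{ have at least }k\text{ common neighbours in }G_Q)\le C\big(\Lambda(Q)(av)^{-\gamma}\big)^{10}.\tag{1}
$$

### 3.1 Naming sets

**Lemma 3.** *There is $\varepsilon>0$, depending only on $m,\delta,x_0$, such that whp the following holds. Every set $S$ with $|S|\le\sqrt\ell$ and $\prod_{v\in S}v\le\Lambda^\varepsilon$ equals $D(a)$ for some light $a$.*

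*Proof.* Choose a constant $\sigma\in(0,1-\gamma]$ and a time $T<n$ such that, for large $n$,
$$T^\gamma\ge\Lambda^{1+2\sigma},\qquad\Lambda(T)\le\Lambda^{1-\sigma}.$$
For $\delta=0$, take $T=\lceil\Lambda^4\rceil$. For $\delta<0$, take $T=\lceil n^b\rceil$ with $2-1/\gamma<b<1$, and take $\sigma$ small. Put
$$N=\lfloor\Lambda^{\sigma/10}\rfloor,\qquad a_0=\lceil(\Lambda\ell^2)^{1/\gamma}\rceil,\qquad I=(a_0,a_0+2N],\qquad\varepsilon=\frac{\sigma}{40Bk}.$$
For large $n$ we have $I\subset(N,T]$, and every $S$ in the statement lies in $[N]$.

*Step 1: candidates.* By (1), whp $D(a)\subseteq[N]$ for all $a\in I$. Indeed, the failure probability is at most $CN\sum_{v>N}v^{-5}=o(1)$.

By Lemma 2, a given $a\in I$ is within distance $2$ of $[N]$ in $G_T$ with probability at most
$$
C\sum_{v\le N}\Big(\kappa(a,v)+\sum_{x\le T}\kappa(a,x)\kappa(x,v)\Big)\le CN\big(a^{\gamma-1}\log a+a^{-\gamma}\Lambda(T)\big)=o(1).
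$$
Here we used $\kappa(x,v)\le x^{\gamma-1}$. By Lemma 1, each $a\in I$ satisfies $\Lambda W_T(a)\in[\ell^{-3},\ell^{-1}]$ with probability $1-o(1)$, uniformly in $a$.

By Markov's inequality, whp at least $N$ vertices of $I$ satisfy this weight bound and are at distance more than $2$ from $[N]$ in $G_T$. Let $A$ consist of the first $N$ of them, and condition on $\mathcal F_T$. Each $a\in A$ has $X_T(a)\ge\Lambda^\sigma$. So Lemma 1(c) and a union bound show that whp
$$
\tfrac12\ell^{-3}\le\Lambda W_t(a)\le2\ell^{-1}\qquad(a\in A,\ t\ge T).\tag{2}
$$
Let $\tau$ be the first time $t\ge T$ at which (2) or an inequality defining $E_M$ fails. We may work on the event $\tau=\infty$.

*Step 2: comparison with independent variables.* Consider the event that some step in $[T,\tau)$ creates a vertex of $G_n$ with three distinct parents in $A\cup[N]$, at least one of them in $A$. By (P1), its probability is at most
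$$CN^3\Lambda^{-1}\sum_{T\le t<n}t^{3\gamma-3}\le CN^3T^{\gamma-1}=o(1).$$

For $(a,v)\in A\times[N]$, say that step $t$ has *outcome* $(a,v)$ if the parents of $t+1$ in $A\cup[N]$ are exactly $a$ and $v$. Outside the event just considered, the number of common neighbours of $a$ and $v$ in $G_n$ equals the number $Z_{av}$ of steps in $[T,n)$ with this outcome.

Put $\mu_t=t^{2\gamma-2}/\Lambda$. Then $\mu_t\le1/\Lambda$ and $\sum_{T\le t<n}\mu_t=1-o(1)$. For $T\le t<\tau$ and large $n$, (P1) and (P2) show that outcome $(a,v)$ has conditional probability between $q_v^-\mu_t$ and $q_v^+\mu_t$, where
$$q_v^-=v^{-B}\ell^{-4},\qquad q_v^+=v^{-\beta}\ell^{-1/2}.$$

Generate the outcomes using independent uniform variables $U_t\in[0,1]$. At step $t$, reserve disjoint intervals of lengths $q_v^+\mu_t$ for the pairs $(a,v)$. Their total length is at most $N^2/\Lambda<1$. Before time $\tau$, declare outcome $(a,v)$ when $U_t$ lies in the initial piece of its interval whose length is the true conditional probability. Then sample the rest of the step from its conditional law.

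Let $Z_{av}^+$ count the $t\in[T,n)$ for which $U_t$ lies in the interval reserved for $(a,v)$. Let $Z_{av}^-$ count those for which it lies in the initial piece of length $q_v^-\mu_t$. On $\tau=\infty$,
$$Z_{av}^-\le Z_{av}\le Z_{av}^+.$$

The array $(Z_{av}^-,\,Z_{av}^+-Z_{av}^-)_{a,v}$ is a sum over $t$ of independent random vectors, each either zero or a unit vector. Couple each summand with a Poisson vector of the same mean. This shows that the array is within total variation distance
$$\sum_t(N^2\mu_t)^2\le N^4/\Lambda=o(1)$$
of an array of independent Poisson variables with the same means.

*Step 3: every set occurs.* Work with the Poisson array. Say that $a$ *succeeds for $S$* if $Z_{av}^-=Z_{av}^+=k$ for all $v\in S$, and $Z_{av}^+<k$ for all $v\in[N]\setminus S$. This has probability at least
$$
\Big(1-\sum_v(q_v^+)^k\Big)\prod_{v\in S}\frac{(q_v^-/2)^k}{e\,k!}\ \ge\ \tfrac12\Lambda^{-\varepsilon Bk}(c\ell^{-4k})^{\sqrt\ell}\ \ge\ N^{-1/2}.
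$$
These events are independent over $a\in A$, so no vertex succeeds for $S$ with probability at most $e^{-\sqrt N}$. There are at most $(N+1)^{\sqrt\ell}$ sets $S$. Hence whp each $S$ has a successful vertex. Such a vertex $a$ is light and has $D(a)=S$. ∎

### 3.2 Linking pairs

Let $u\ne v$ belong to a set $U$. A *link* for $u,v$ relative to $U$ is a vertex outside $U$ whose neighbours in $U$ are exactly $u$ and $v$.

**Lemma 4.** *Let $B'=B+4+2/(1-\gamma)$. Whp as $Q\to\infty$, for every $U\subseteq[Q]$ with $|U|\le\log Q$ and all distinct $u,v\in U$, there is a link $y$ in $G_\infty$ with $\Lambda(y)\le(uv\log Q)^{B'}$.*

*Proof.* Put $z=uv\log Q$ and $t_1=\lceil z^{2/(1-\gamma)}\rceil$. Let $t_2$ be maximal with $\Lambda(t_2)\le z^{B'}$.

On $E_M$, the total $p_t$-weight of $U$ is at most $M/z$ for $t\ge t_1$. Consider the events that the parents of $t+1$ in $U$ are exactly $u$ and $v$, for $t_1\le t<t_2$. By (P2), their conditional probabilities sum to at least
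$$c\,z^{-B}(z^{B'}-t_1-2)\ge(\log Q)^3.$$
By (P3), more than $(m+1)|U|$ of them occur, except with probability $\exp(-c(\log Q)^3)$. This allows a union bound over the at most $(Q+1)^{\log Q+2}$ choices of $(U,u,v)$.

At most $(m+1)|U|$ of the resulting vertices lie in $U$ or are parents of a vertex of $U$. Any remaining one is a link. ∎

### 3.3 Test sets and comparison of sizes

We now define a first-order family of *test sets*. It will contain $[K]$, and all its smaller members will be definably comparable with $[K]$.

- If $\delta<0$, a test set is a set $D(a)$ with $a$ light.
- If $\delta=0$, let $\Phi(U)$ be the set of $v\in U$ for which some $u\in U\setminus\{v\}$ has at least $k$ common neighbours with $v$ inside $U$. The set $\Phi^3([n])$ is first-order definable without parameters. A test set is a set $D(a)$ contained in $\Phi^3([n])$.

**Lemma 5.** *Whp $[K]$ is a test set, and every test set $A$ with $|A|\le K$ satisfies*
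$$A\subseteq[L_3^4]\quad\text{if }\delta=0,\qquad\qquad\prod_{v\in A}v\le n^3\quad\text{if }\delta<0.$$

*Proof for $\delta=0$.* For deterministic $Q\le n$ with $Q\to\infty$, we claim that whp
$$[(\log Q)^{1/(4B)}]\subseteq\Phi([Q])\subseteq[(\log Q)^3].$$
By (1), the second inclusion fails with probability at most
$$C(\log Q)^{10}\sum_u\sum_{v>(\log Q)^3}(uv)^{-5}=o(1).$$
For the first inclusion, take distinct $u,v\le(\log Q)^{1/(4B)}$. On $E_M$, the conditional probabilities of acquiring a common child by time $Q$ sum to at least $c\sqrt{\log Q}$. Apply (P3) and a union bound.

Since $\Phi$ is monotone, applying each inclusion three times gives $[K]\subseteq\Phi^3([n])\subseteq[L_3^4]$. By Lemma 3, $[K]$ has the form $D(a)$.

*Proof for $\delta<0$.* Lemma 3 shows that $[K]$ is a test set. Write $L=\log n$ and fix $a$. Put $h_t=p_t(a)t^{\gamma-1}$ for $t\ge a$, put $h_t=0$ otherwise, and let $H_t=\sum_{s<t}h_s$.

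Choose $o\in\{1,2\}\setminus\{a\}$. On $E_M$, for large $t$, vertex $t+1$ is a common child of $a$ and $o$ with conditional probability at least $ch_t$. By (P3),
$$\mathbb P(E_M,\ a\text{ is light},\ H_n>L^2)\le Ce^{-cL^2}.\tag{3}$$

Fix a set $S\not\ni a$ with $|S|\le K$. Let $N_v(t)$ count the common children of $a$ and $v$ in $G_t$, and put $z_v=v^\beta/L^3$. Until an inequality defining $E_M^+$ fails, $z_vp_t(v)\le Mt^{\gamma-1}/L^3$. Expanding the product and using (P1), one step multiplies $\prod_{v\in S}(1+z_v)^{N_v(t)}$ by a factor of conditional mean at most
$$
1+Cp_t(a)\Big(\prod_{v\in S\cap[t]}(1+z_vp_t(v))-1\Big)\le1+\frac{CKh_t}{L^3}\le e^{h_t/L^2}.
$$
So $e^{-H_t/L^2}\prod_{v\in S}(1+z_v)^{N_v(t)}$, stopped at that failure, is a supermartingale. It follows that
$$
\mathbb P\big(E_M,\ H_n\le L^2,\ N_v(n)\ge10\text{ for all }v\in S\big)\le e\prod_{v\in S}z_v^{-10}\le eL^{30K}\prod_{v\in S}v^{-4}.
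$$
The sum of this bound over all $S$ with $\prod_{v\in S}v>n^2$ is at most
$$eL^{30K}n^{-4}\prod_v(1+v^{-2})=n^{-4+o(1)}.$$
Now sum this estimate and (3) over $a\le n$, and take $S=D(a)\setminus[t_0]$. Whp every light $a$ with $|D(a)|\le K$ has $\prod_{v\in D(a)}v\le t_0!\,n^2\le n^3$. ∎

Call a binary relation *basic* if it is a single pair or has the form
$$\{(u,v)\in D(a_1)\times D(a_2):\ u,v\text{ have a common neighbour in }D(a_3)\}.$$
Call it *coded* if it is the composition of two relations, each a union of at most $r$ basic relations. The constant $r$ is chosen in the next lemma.

Coded relations are defined by finitely many formulas with boundedly many vertex parameters. First-order logic can therefore quantify over them.

**Lemma 6.** *For a suitable $r=r(m,\delta,x_0)$, whp:*

(i) *every binary relation on $[K]$ is coded;*

(ii) *every nonempty test set $A$ with $|A|<K$ has a coded injection into $[K]$.*

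*Proof.* Let $U=[3K]$ in (i), and $U=A\cup[3K]$ in (ii). Suppose $U_1,U_2\subseteq U$ are disjoint and $P\subseteq U_1\times U_2$. Choose one link relative to $U$ for each pair in $P$, and let $U_3$ be the set of these links. If $U_1,U_2,U_3$ all satisfy the conditions of Lemma 3, then $P$ is basic. All these sets have size $O(K^2)=o(\sqrt\ell)$, so only the bound on their products needs checking.

*Case $\delta=0$.* Use Lemma 4 with $Q=\lfloor L_3^4\rfloor$, as Lemma 5 permits. Each link has $\log y\le\Lambda(y)\le L_3^{O(1)}$. The logarithms of all three products are thus at most $L_3^{O(1)}=o(\ell)$. So every such $P$ is basic, and we take $r=1$.

*Case $\delta<0$.* Use Lemma 4 with $Q=n$. Since $\Lambda(y)\ge y^{2\gamma-1}$, the links satisfy $y\le(uv\log n)^{B''}$, where $B''=B'/(2\gamma-1)$. If $U_1,U_2\subseteq[3K]$, all three products are $n^{o(1)}$, so $P$ is basic.

Next consider an injection $f:A\to[3K]\setminus A$. Put $\varepsilon'=\varepsilon(2\gamma-1)/(4B'')$. By Lemma 5, at most $3/\varepsilon'$ elements of $A$ exceed $n^{\varepsilon'}$. Treat their pairs individually. Split the other elements greedily into at most $3/\varepsilon'+1$ blocks, each with product at most $n^{2\varepsilon'}$. The links for $f$ restricted to one block have product at most
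$$\big(n^{2\varepsilon'}(3K\log n)^K\big)^{B''}\le\Lambda^\varepsilon .$$
The block and its image also have product at most $\Lambda^\varepsilon$. So $f$ is a union of at most $r=\lceil6/\varepsilon'\rceil+1$ basic relations.

*Conclusion in both cases.* For (i), write a relation $P$ on $[K]$ as the composition of $\{(u,K+v):(u,v)\in P\}$ and $\{(K+v,v):v\in[K]\}$. For (ii), compose an injection $f:A\to(K,3K]\setminus A$ with an injection $f(A)\to[K]$. ∎

### 3.4 Proof of (A)

Take binary relation symbols $<,\mathrm{Dbl},\mathrm{Exp}$ and unary symbols $P_i$ for $i\in\mathbb Z/40$. We represent unary relations as subsets of the diagonal. Let $\Theta$ say that $<$ is a linear order, whose elements we call $0,1,\dots$, and that:

- $\mathrm{Dbl}(x,y)$ holds iff $x=y=0$ or $\mathrm{Dbl}(x-1,y-2)$;
- $\mathrm{Exp}(x,y)$ holds iff $(x,y)=(0,1)$ or $\exists z\,(\mathrm{Exp}(x-1,z)\wedge\mathrm{Dbl}(z,y))$;
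- $P_i(y)$ holds iff $(i,y)=(0,1)$ or $\exists x\,(P_{i-1}(x)\wedge\mathrm{Exp}(x,y))$.

Atoms that mention nonexistent predecessors are false. By induction, $\Theta$ has exactly one model of each finite size $s\geq1$, up to isomorphism. In that model, $P_i$ consists of the numbers $\operatorname{tow}(j)<s$ with $j\equiv i \pmod{40}$.

Let $\Theta'$ say that the largest element of $\bigcup_iP_i$ lies in $P_0\cup\dots\cup P_{19}$. For $s\ge2$, it holds exactly when $\log^*(s-1)\bmod40\in\{0,\dots,19\}$.

A *number* in $G_n$ is a nonempty test set together with coded relations whose restrictions to it satisfy $\Theta$. A number is *maximal* if no coded relation is an injection from it into a proper subset of a number. Let $\varphi$ be the first-order sentence

> there is a maximal number satisfying $\Theta'$.

Assume the conclusions of Lemmas 5 and 6. Then $[K]$ carries a number. A number of largest cardinality is maximal, so maximal numbers exist. By Lemma 6(ii), every maximal number has size $s\in[K,n]$. For large $n$ this gives
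$$\log^*n-10\le\log^*(s-1)\le\log^*n .$$
If $\log^*n\bmod40\in\{10,\dots,19\}$, every maximal number therefore satisfies $\Theta'$. If $\log^*n\bmod40\in\{30,\dots,39\}$, none does. This proves the first assertion.

Now let $\psi$ be any sentence about one binary relation. Let $\psi^*$ say that some nonempty $D(a)$, with the restriction of some coded relation, satisfies $\psi$. If $\psi$ has a finite model, then $\psi^*$ holds whp by Lemmas 3 and 6(i). Otherwise $\psi^*$ is false in every finite graph. A separating algorithm would thus decide finite satisfiability, contradicting Trakhtenbrot's theorem. ∎

## 4. Convergence for $\delta>0$

Now $\theta:=1/2-\gamma>0$. Fix integers $R,q\ge1$. Loops and pairs of parallel edges count as cycles. A cycle is *short* if its length is at most $R$, and it is *born* at its largest vertex. Balls are induced subgraphs.

We will show that the neighbourhoods of old short cycles have stabilised logically, while those of young short cycles converge in distribution.

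### 4.1 Sparsity

Call a connected subgraph *complex* if all its non-seed vertices have degree at least $2$ in it, and it contains a seed vertex or a vertex of degree at least $3$.

**Lemma 7.**

(a) *The expected number of short cycles born at $t$ is $O(1/t)$. The expected number that also contain a vertex below $\zeta t$ is $O(\zeta^{\theta/2}/t)$.*

(b) *Almost surely, $G_\infty$ has finitely many complex subgraphs with any given number of edges.*

*Proof.* Put $\omega(u,v)=\min(u/v,v/u)$. Then $\kappa(u,v)=(uv)^{-1/2}\omega(u,v)^\theta$. By Lemma 2, a connected multigraph appears on specified vertices $(v_x)$ with probability at most
$$C\prod_xv_x^{-\deg(x)/2}\prod_{xy\in\mathcal T}\omega(v_x,v_y)^\theta,$$
where $\mathcal T$ is any spanning tree. Seed edges affect only the constant.

For every $b>0$ we have $\sup_u\sum_vv^{-1}\omega(u,v)^b<\infty$. In the graphs considered, each vertex factor is at most $C/v_x$. So we may root $\mathcal T$ and sum out the other vertices from the leaves, at bounded cost.

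For (a), root at $t$. A vertex below $\zeta t$ lets us first extract a factor $\zeta^{\theta/2}$ along its path to the root. For (b), root at a seed vertex, or else at a vertex of degree at least $3$ and use $\sum v^{-3/2}<\infty$. ∎

### 4.2 Young configurations

A *pattern* is a finite oriented multigraph $H$ with two additional pieces of data. Its edges carry slot labels in $[m]$, distinct at each tail. It also has a set of *closed* vertices, which includes all heads of edges.

An *occurrence* of $H$ is an injection $f:V(H)\to[n]$ that maps labelled edges to labelled edges of $G_n$, such that every edge of $G_n$ into the image of a closed vertex comes from $H$.

For the modified distinct rule we consider only patterns without loops or parallel edges. Unless the switch occurs, no others arise outside the seed.

**Lemma 8.** *Fix $H$ and $\zeta>0$. Uniformly over injections $f$ into $[\zeta n,n]$, and conditionally on any $\mathcal F_s$ with $s<\min f$,*
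$$\mathbb P(f\text{ is an occurrence})=n^{-e(H)}\big(F_H(f/n)+o(1)\big).$$
*The function $F_H$ is bounded, is continuous on each region where the order of the coordinates is fixed, and is multiplicative over disjoint unions. If $H$ is a forest, the error is $O(n^{-\eta})$, and $F_H$ is bounded below by a positive constant on the orders in which heads precede tails.*

*Proof.* If some tail precedes its head, the probability is zero and we set $F_H=0$. Otherwise put $x=f/n$ and expose the slots in order. As long as the history is consistent with $f$, a closed vertex $v$ has at time $un\ge f(v)$ the bounded, deterministic weight
$$\xi_v(u)=m+\delta+\#\{\text{edges }w\to v\text{ of }H:\ x_w\le u\}.$$

By (A1), the first edge from $w$ to $v\ne w$ contributes the factor
$$(1+O(n^{-\eta}))\frac{\gamma\,\xi_v(x_w-)}{mx_wn}.$$
Under each of the first three rules, a loop or repeated edge contributes $(b+o(1))/(x_wn)$, where $b\ge0$ is determined by the rule, the pattern and the order.

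All other slots must avoid the images of the closed vertices. The boundedly many such slots that belong to image vertices contribute $1-O(1/n)$. By (A1), the rest together contribute
$$(1+O(n^{-\eta}))\exp\Big(-\gamma\sum_{v\text{ closed}}\int_{x_v}^1\xi_v(u)\frac{du}u\Big).$$
Multiplying these factors proves all the claims. ∎

We also use the following consequence of Lemma 2. For a multigraph with $w$ vertices and $e$ edges,
$$\mathbb E\,\#\{\text{copies inside }[\zeta n,n]\}=O_\zeta(n^{w-e}).\tag{4}$$

An *$h$-tree* is a finite rooted oriented tree of height at most $h$ in which every vertex at depth less than $h$ has out-degree $m$. Every $h$-ball around a vertex of $G_n$ that contains no cycle and no seed vertex is an $h$-tree.

**Lemma 9.** *For every $h$-tree and every $s$, whp $G_n$ has $s$ disjoint $h$-balls isomorphic to it.*

*Proof.* Choose slot labels and declare all vertices closed. The image of an occurrence is then exactly the $h$-ball of its root.

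Let $Z$ count the occurrences in $(n/2,n]$. Lemma 8 gives $\mathbb EZ\asymp n$. By (4), the expected number of overlapping pairs is $O(n)$. Multiplicativity for disjoint pairs then gives $\operatorname{Var}Z=o(n^2)$.

So whp there are at least $cn$ occurrences and at most $n^{3/2}$ overlapping pairs. By Turán's theorem, at least $c'\sqrt n$ of the occurrences are pairwise disjoint. ∎

Fix $\epsilon\in(0,1/2)$. Let $\mathcal Y_n$ be the multiset of isomorphism types of the $R$-balls around the short cycles born in $(\epsilon n,n]$, with the cycle marked. For the modified distinct rule, omit cycles of length at most $2$.

**Lemma 10.** *For every fixed $N\ge t_0$, the law of $(G_N,\mathcal Y_n)$ converges in total variation.*

*Proof.* Condition on $G_N$ and regard it as the seed. For each cycle $O$ counted by $\mathcal Y_n$, let $H(O)$ be the pattern formed by all edges whose head is within distance $R$ of $O$. Its closed vertices are those within that distance. It determines the $R$-ball of $O$.

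We first prove tightness. By Lemma 7(a), the expected number of these cycles is bounded. With probability as close to $1$ as we wish, they all lie above $\zeta_0n$ for a suitable $\zeta_0>0$.

Suppose $\zeta_i$ has been chosen. Count the configurations consisting of a short cycle with a pendant path of length $i$, all in $[\zeta_in,n]$, extended by one more edge to a new vertex $v\le\zeta n$. By Lemma 2, their expected number is at most
$$C_{\zeta_i}n^{\gamma-1}\sum_{v\le\zeta n}v^{-\gamma}\le C_{\zeta_i}\zeta^{1-\gamma}.$$
Taking $\zeta=\zeta_{i+1}$ small controls the birth times at distance $i+1$. Taking $\zeta=1$ controls the number of vertices there. We iterate for $i=0,\dots,R$.

Thus, outside an event of arbitrarily small probability, all $H(O)$ have bounded size and lie in $[\zeta n,n]$ for some fixed $\zeta>0$. By (4), they are then whp unicyclic.

It remains to treat a finite list of unicyclic patterns $H$ of this form. Let $Z_H$ count the cycles $O$ born after $\epsilon n$ for which $H(O)\cong H$ and $H(O)$ lies in $[\zeta n,n]$. In $H$, all edges are specified at vertices at distance less than $R$ from the cycle. So $Z_H$ is the number of the corresponding occurrences divided by $|\operatorname{Aut}H|$. By Lemma 8, $\mathbb EZ_H$ is asymptotically a Riemann sum, and it converges to some $\lambda_H\ge0$.

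Consider a joint factorial moment of the $Z_H$. Overlapping tuples contribute $O(1/n)$ by (4), because their union has more edges than vertices. By multiplicativity, the contribution of disjoint tuples tends to the corresponding product of the $\lambda_H$. Hence the $Z_H$ converge jointly to independent Poisson variables.

Together with tightness, this shows that the laws of $\mathcal Y_n$ form a Cauchy sequence in total variation. ∎

### 4.3 Old vertices

The *type* of a structure is the set of sentences of quantifier rank at most $q$ that it satisfies. We use the following standard consequences of the Ehrenfeucht–Fraïssé theorem.

- There are finitely many types.
- The type of a disjoint union is determined by the numbers of components of each type, truncated at $q$.
- If rooted trees are glued by their roots to a fixed structure, the resulting type is determined by the numbers of trees of each rooted type at each vertex, truncated at $q$.

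An *$h$-branch* is a finite rooted oriented tree of height at most $h$ with two properties. The root has exactly one incident edge, which is directed towards it. Every other vertex at depth less than $h$ has out-degree $m$. For each $1\le h\le R$, fix one representative of each rooted type of $h$-branch.

Call $v\le n/2$ *saturated* in $G_n$ if every representative occurs with root $v$ through at least $q$ different children of $v$. Here all non-root vertices are closed and must lie in $(n/2,n]$. The root is not required to be closed.

**Lemma 11.** *There is $b>0$ such that, for $v\le t\le n/2$,*
$$\mathbb P(E_M^+,\ v\text{ is not saturated in }G_n\mid\mathcal F_t)\le C_M(t/n)^b .$$

*Proof.* Put $n'=\lfloor n/2\rfloor$ and $\Delta=(n/t)^{\gamma/2}$. We may assume that $\Delta$ is large. By Lemma 1(b),
$$\mathbb P(E_M^+,\ X_{n'}(v)<\Delta\mid\mathcal F_t)\le C_M\Delta^{-\rho}.$$

Condition on a history $\mathcal F_{n'}$ with $X_{n'}(v)\ge\Delta$. The first slot of each vertex in $(n',n]$ chooses $v$ with conditional probability at least $c\Delta/n$. Using extra coins, *mark* some of these choices, so that a marked choice has conditional probability exactly $c\Delta/n$.

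Fix a representative, and give its root edge slot label $1$. Let $Z$ count its occurrences at $v$ whose root edge is marked. The calculation of Lemma 8 applies to the branch with its root deleted, with an extra factor $c\Delta/n$ for each marked edge. Hence $\mathbb EZ\asymp\Delta$, and pairs that are disjoint apart from $v$ contribute at most $(1+O(n^{-\eta}))(\mathbb EZ)^2$ to $\mathbb EZ^2$.

For any other pair, the union with $v$ deleted is connected. If it has $w$ vertices, it has at least $w-1$ edges. Each of these has conditional probability $O(1/n)$, because its head is closed and so has bounded degree. Such pairs therefore contribute $O(\Delta)$ if they share the root edge, and $O(\Delta^2/n)$ otherwise.

Chebyshev's inequality now gives
$$\mathbb P(Z<\mathbb EZ/2)\le C(\Delta^{-1}+n^{-\eta}).$$
A child of $v$ determines the image of any occurrence through it, so it supports boundedly many occurrences. For large $\Delta$, the event $Z\ge\mathbb EZ/2$ therefore supplies $q$ different children. Sum over the finitely many representatives. ∎

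### 4.4 Proof of (B)

**Reduction to neighbourhoods of cycles.** By Gaifman's theorem, $\varphi$ is equivalent to a Boolean combination of sentences of the form

> there are $s$ vertices at pairwise distance greater than $2h$ whose rooted $h$-balls satisfy $\psi$.

Let $h_0$ bound the radii $h$ that occur, and put $R=2h_0+1$. Let $V_n$ consist of the seed and all vertices on short cycles of $G_n$. Let $\mathcal B_n$ be the $R$-ball around $V_n$, with $V_n$ marked.

Consider one of these sentences. If some $h$-tree satisfies $\psi$, the sentence holds whp by Lemma 9. Otherwise every witness has a seed vertex or a short cycle in its $h$-ball, so it is within distance $h$ of $V_n$. The witnesses' $h$-balls, and all paths of length at most $2h$ between witnesses, then lie in $\mathcal B_n$.

Hence whp $\varphi$ is equivalent to a fixed first-order sentence about $\mathcal B_n$. Let $q\geq1$ bound its quantifier rank.

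**A likely event.** Call a short cycle *isolated* if it lies in no complex subgraph of $G_\infty$ with at most $4R+1$ edges. An isolated cycle is at distance greater than $2R+1$ from the seed and from every other short cycle. Its $R$-ball is a unicyclic component of $\mathcal B_n$. By Lemma 7(b), almost surely all but finitely many short cycles are isolated. The *shape* of a cycle is its isomorphism type as an oriented multigraph.

Fix $\nu>0$. Choose $N\ge t_0$ so that, with probability at least $1-\nu$:

1. All complex subgraphs of $G_\infty$ with at most $4R+1$ edges lie in $[N]$.
2. For each shape of short cycle, either no cycle of that shape is born after $N$, or $G_N$ contains at least $q$ isolated cycles of that shape.

This is possible because there are finitely many shapes, and almost surely both statements hold for all large $N$.

Next choose $M$ with $\mathbb P(E_M^+)\ge1-\nu$. For a short cycle born at $t$, the vertices reachable from it by directed paths of length at most $R$ form an $\mathcal F_t$-measurable subset of $[t]$ of bounded size. Count the short cycles born by time $\epsilon n$ for which one of these vertices is unsaturated. By Lemmas 7(a) and 11, their expected number on $E_M^+$ is at most
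$$C_M\sum_{t\le\epsilon n}t^{-1}(t/n)^b\le C_M\epsilon^b.$$
Choose $\epsilon$ to make this less than $\nu$. Lemma 11 also shows that whp every vertex of $[N]$ is saturated. So with probability at least $1-3\nu-o(1)$, we have 1, 2 and:

3. All vertices of $[N]$ are saturated. So are all vertices reachable by directed paths of length at most $R$ from short cycles born by time $\epsilon n$.

For the distinct rule we also require that the switch never occurs. If $M'$ is chosen large at the outset, this costs at most another $\nu$.

We claim that on this event the type of $\mathcal B_n$ is a function of $(G_N,\mathcal Y_n)$, and that the function does not depend on $n$.

**The initial part.** Take a breadth-first forest of the $R$-ball around $V_N$ in $G_n$, rooted at $V_N$. Let $P$ be the set of vertices whose forest path lies in $[N]$.

Consider a non-forest edge of the ball that does not have both ends in $V_N$. Take this edge, the forest paths from its ends, and a short cycle of $G_N$ through each non-seed root of these paths. Together they form a complex subgraph with at most $4R+1$ edges, which lies in $[N]$ by 1. Thus every non-forest edge has both ends in $P$.

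It follows that any vertex of the ball that lies in $[N]$ and is adjacent to $P$ belongs to $P$. So $P$ is exactly the $R$-ball around $V_N$ in $G_N$, with the same distances to $V_N$. The rest of the ball consists of $(R-i)$-branches glued to vertices of $P$ at distance $i<R$ from $V_N$.

By 3, every possible type of branch occurs at least $q$ times at each such vertex. The type of this part of $\mathcal B_n$ is therefore determined by $G_N$.

**Cycles born in $(N,\epsilon n]$.** All short cycles born after $N$ are isolated, by 1. In the $R$-ball of any isolated cycle, consider the part reachable from the cycle by directed paths. Since every non-seed vertex has out-degree $m$, this part is determined up to isomorphism by the shape of the cycle. The rest of the ball consists of branches glued to it.

If the cycle is born by time $\epsilon n$, then 3 shows that the type of its ball depends only on its shape. By 2, the ball of each cycle born in $(N,\epsilon n]$ therefore has a type that already occurs in at least $q$ components of the initial part. Deleting these balls does not change the type of $\mathcal B_n$.

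**Cycles born after $\epsilon n$.** Their balls are the remaining components of $\mathcal B_n$, and $\mathcal Y_n$ lists them. This proves the claim.

Consequently, outside an event of probability at most $4\nu+o(1)$, the truth of $\varphi$ in $G_n$ is a fixed function of $(G_N,\mathcal Y_n)$. By Lemma 10,
$$\limsup_n\mathbb P(G_n\models\varphi)-\liminf_n\mathbb P(G_n\models\varphi)\le8\nu .$$
Since $\nu$ was arbitrary, the limit exists. ∎
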